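# On the Number of Perfect Matchings of Planar Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum number of perfect matchings of a planar map with $n$ vertices. On bipartite maps this is one of the basic instances of counting orientations with prescribed out-degrees, and here we determine the maximum up to a constant factor. It is $\Theta(2^{n/2})$ for all planar bipartite maps. Our main result concerns planar braces, the indecomposable case. Apart from the cube, a planar brace has at most $\frac58(2+\sqrt3)^{n/4}$ perfect matchings, and stacks of cubes attain this bound asymptotically to within half a percent. For arbitrary planar maps we give examples with $\Omega((1+\sqrt2)^{n/2})$ perfect matchings and prove an upper bound of $1.563^n$. Thus the triangular lattice is not extremal, and the classical bound $6^{n/4}$ is not tight.

AMS Math Subject Classification: 05A16, 05C10, 05C30, 05C70

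## 1 Introduction

A *planar map* is a simple graph drawn in the plane without crossings. An *$\alpha$-orientation* of a map is an orientation in which each vertex $v$ has out-degree $\alpha(v)$. Felsner and Zickfeld [5] asked how many $\alpha$-orientations a map with $n$ vertices can carry. Their leading examples are spanning trees, bipartite perfect matchings and ice models. This paper treats the second example, where $\alpha=1$ on one color class and $\alpha=d-1$ on the other, together with its non-bipartite analogue. We write $\mathrm{pm}(G)$ for the number of perfect matchings of $G$.

The standard examples of maps with many perfect matchings are lattices. The square grid has about $1.338^n$ of them [8], and the triangular grid about $1.535^n$ [6]. The known upper bounds come from applying Hadamard's inequality to Kasteleyn's determinant. This gives $6^{n/4}$ for planar graphs [2], a bound that enters the counting of crossing-free spanning cycles [14]. For triangle-free planar graphs it gives $2^{n/2}$ [1]. We know of no earlier improvement of either exponential rate. The minimum number of perfect matchings has recently been studied in [3, 4].

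A *brace* is a connected bipartite graph with at least six vertices in which any two disjoint edges extend to a perfect matching. Braces and 4-cycles are the pieces into which the tight cut decomposition [9] breaks a matching covered bipartite graph. Planar braces are also the building blocks in the solution of Pólya's permanent problem [10, 13].

The table summarizes our results. An entry $c$ stands for growth $c^n$, and "$\approx$" means that the growth rate is determined.

| Graph class | Lattice | Hadamard | Lower bound | Upper bound |
|---|---|---|---|---|
| planar bipartite maps | 1.338 | 1.415 | $\approx\sqrt2$ | $\approx\sqrt2$ |
| planar braces | 1.338 | 1.415 | $\approx(2+\sqrt3)^{1/4}=1.3899\ldots$ | $\approx(2+\sqrt3)^{1/4}$ |
| planar maps | 1.535 | 1.566 | 1.553 | 1.563 |

In every row our best examples are thin tubes. The first row is elementary and the second is the main theorem. In the third row a gap remains.

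The paper is organized as follows. Section 2 contains a refinement of Hadamard's inequality and the examples. Section 3 treats bipartite maps, Section 4 braces, and Section 5 arbitrary planar maps. Section 6 lists open problems.

## 2 Counting Perfect Matchings

We write $d(v)$ for the degree of $v$ and put $\xi=2+\sqrt3$, so that $\xi+1/\xi=4$. Logarithms are natural.

By Kasteleyn's theorem [8], a planar graph $G$ has a skew-symmetric signed adjacency matrix $K$ with $\det K=\mathrm{pm}(G)^2$. Let $r_v$ be the row of $K$ indexed by $v$, and let $M=KK^T$ be the Gram matrix of the rows. Then
$$\det M=\mathrm{pm}(G)^4,\qquad M_{vv}=d(v).$$

If $x$ is the only common neighbor of $u$ and $w$, we call $u$ and $w$ *partners via $x$*. In this case $M_{uw}=\pm1$. Two vertex sets are *orthogonal* if all entries of $M$ between them vanish.

### 2.1 An Upper Bound from a Random Order

Hadamard's inequality $\det M\le\prod d(v)$ ignores the partners. To exploit them we reveal the rows in random order, as in Radhakrishnan's proof of Bregman's theorem [12].

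Assume $\mathrm{pm}(G)>0$ and order the vertices uniformly at random. For $S\subseteq V-u$, let $q(u,S)$ be the squared length of the projection of $r_u$ onto the span of those $r_w$ with $w\in S$ that precede $u$. The *gain* of $S$ at $u$ is
$$g(u,S)=\mathbb E\left[-\log\left(1-\frac{q(u,S)}{d(u)}\right)\right]\ \ge\ \frac{\mathbb E\,q(u,S)}{d(u)}.$$

**Lemma 1.** *(a) Suppose each vertex $u$ is given a family of pairwise orthogonal subsets of $V-u$, called its classes. Then*
$$\log\det M\le\sum_u\log d(u)-\sum_u\ \sum_{S\text{ class of }u}g(u,S).$$

*(b) For every $W\subseteq V$ we have $\sum_{u\in W}g(u,W-u)=\sum_{u\in W}\log d(u)-\log\det M[W]$.*

*(c) If $u$ and $w$ are partners, then $g(u,\{w\})\ge 1/(2d(u)d(w))$.*

*Proof.* Gram–Schmidt orthogonalization gives $\det M[W]=\prod_{u\in W}(d(u)-q(u,W-u))$ for every order. This proves (b).

For (a), take $W=V$. Orthogonality gives $q(u,V-u)\ge\sum_S q(u,S)$, and we apply $1-\sum t_i\le\prod(1-t_i)$.

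For (c), note that $w$ precedes $u$ with probability $1/2$, and then $q=1/d(w)$. ∎

### 2.2 Tubes

The *stack of cubes* $B_k$ is the Cartesian product of a 4-cycle and a path with $k$ vertices. It consists of $k$ nested 4-cycles, called levels, and has $n=4k$ vertices.

The *rhombic tube* $R_L$ has layers $1,\dots,L$. Layer $i$ consists of the two points $(\pm i,0)$ for odd $i$, and $(0,\pm i)$ for even $i$. Consecutive layers are completely joined by segments, which form nested rhombi. The origin $o$ is joined to layer 1, and an outer vertex $o'$ is joined to layer $L$. This is a planar bipartite map with $n=2L+2$ vertices.

The map $R_L^+$ arises from $R_L$ by joining each vertex of layer $i\le L-2$ to the vertex of layer $i+2$ on the same half-axis. It is still planar.

## 3 Counting on Bipartite Maps

**Theorem 1.** *Let $\mathcal A_n$ be the set of planar bipartite maps with $n$ vertices. For even $n\ge8$,*
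$$\tfrac12\,2^{n/2}\le\max_{G\in\mathcal A_n}\mathrm{pm}(G)\le\tfrac9{16}\,2^{n/2}.$$

*Proof.* The upper bound is the argument of [1]. The degrees are integers with sum at most $4n-8$, so $\mathrm{pm}(G)^4\le\prod d(v)\le3^84^{n-8}$.

In $R_L$, the vertex $o$ has two choices in layer 1. The remaining vertex of layer 1 has two choices in layer 2, and so on. Hence $\mathrm{pm}(R_L)=2^L=2^{n/2-1}$. ∎

The rhombic tube is as decomposable as possible, since each inner layer is a 2-cut. The next section shows what remains possible without decompositions.

## 4 Counting on Braces

**Theorem 2.** *Let $\mathcal B_n$ be the set of planar braces with $n\ge10$ vertices. Every $G\in\mathcal B_n$ satisfies*
$$\mathrm{pm}(G)\le\tfrac58\,(2+\sqrt3)^{n/4}.$$
*If $4$ divides $n$, then*
$$0.622\,(2+\sqrt3)^{n/4}-\tfrac13\le\max_{G\in\mathcal B_n}\mathrm{pm}(G).$$

The lower bound comes from $B_k$. The count below is classical.

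**Proposition 1.** *For $k\ge2$ the map $B_k$ is a brace, and*
$$\mathrm{pm}(B_k)=\frac{\xi^{k+1}+\xi^{-k-1}}6+\frac{(-1)^k}3.$$

*Proof.* Let $a_k=\mathrm{pm}(B_k)$. Let $b_k$ count the perfect matchings after two adjacent vertices of the last level are deleted. Then $a_k=2a_{k-1}+4b_{k-1}+a_{k-2}$ and $b_k=a_{k-1}+b_{k-1}$, with $a_0=b_1=1$ and $a_1=2$. The formula solves this recursion.

Now take two disjoint edges. If they lie in two consecutive levels, they extend within that cube. If they meet no common level, they extend separately. Otherwise one joins levels $i-1,i$ and the other joins levels $i,i+1$. In that case split level $i$ into two adjacent pairs, one for each edge, match one pair to level $i-1$ and the other to level $i+1$, and complete those two levels with one edge each. All remaining levels are matched internally. ∎

The rest of this section proves the upper bound. The constant $\xi$ is suggested by Gonçalves' inequality [7]. It states that a polynomial with extreme coefficients $\pm1$ and Mahler measure $\mu$ has squared coefficient norm at least $\mu^2+\mu^{-2}$. We do not use that inequality.

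### 4.1 The Structure of Planar Braces

We use Plummer's characterization [11]. A connected bipartite graph with color classes of size $n/2\ge3$ is a brace if and only if $|N(X)|\ge|X|+2$ for every nonempty subset $X$ of a color class with $|X|\le n/2-2$.

This condition survives the addition of edges. So we may assume that $G$ is a quadrangulation, and then $\sum_v(d(v)-4)=-8$.

The first part of the next lemma is well known, cf. [10].

**Lemma 2.** *(a) Two vertices have at most two common neighbors. Off the diagonal, $M_{uw}=\pm1$ for partners and $M_{uw}=0$ otherwise.*

*(b) All degrees are at least 3, and every vertex of degree 3 has a neighbor of larger degree.*

*Proof.* (a) Let $x,x'$ be common neighbors of $u$ and $w$. The edges $ux,wx'$ extend to a perfect matching, and exchanging them for $ux',wx$ gives another one. Both matchings have the same sign in the determinant of the bipartite block of $K$. Hence $K_{ux}K_{wx}=-K_{ux'}K_{wx'}$. Three signs cannot be pairwise opposite, and (a) follows.

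(b) The degree bound is the case $|X|=1$ of Plummer's condition. Suppose $u$ and its three neighbors all have degree 3, and let $X=N(u)$. Then $N(X)$ consists of $u$ and the three vertices opposite to $u$ on its faces. So $|N(X)|=4$, which is impossible for $n\ge10$. ∎

Two consecutive neighbors of $x$ have a second common neighbor, on their common face. A *diagonal* at $x$ is a pair $a,b$ of non-consecutive neighbors that have a second common neighbor $y$. The *cycle* of this diagonal is $xayb$. By Lemma 2(a), no other neighbor of $x$ is adjacent to $y$. Hence diagonals at $x$ do not cross in the cyclic order around $x$.

We use the following terms.

- An edge $ux$ is *plain* if it lies on only two 4-cycles. Equivalently, $u$ belongs to no diagonal at $x$. In that case every neighbor of $x$ that is neither $u$ nor consecutive to $u$ is a partner of $u$.
- A vertex is *free* if it has no diagonal, that is, if all its edges are plain. Vertices of degree 3 are free.
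- A vertex is *tight* if it has degree 4 and is not free. It has one diagonal and exactly two plain edges, one on each side of the cycle.

A polygon with non-crossing diagonals has two corners that lie on no diagonal. So every vertex has at least two plain edges.

Let $Z=xayb$ be the cycle of a diagonal at $x$, and let $u\notin Z$ be a neighbor of $x$. Call the open side of $Z$ containing $u$ *near*, and the other open side *far*. A vertex of the color of $u$ is *remote* if it is far and not adjacent to $y$. It is *close* if it is near and not adjacent to $x$.

**Lemma 3.** *(a) A remote vertex and a close vertex have no common neighbor.*

*(b) Every far neighbor of $x$ is remote and is a partner of $u$.*

*(c) Every partner of $u$ via a vertex $x'\ne x$ is close.*

*Proof.* A common neighbor of a near and a far vertex of the color of $u$ must be $x$ or $y$. This gives (a) and (b).

For (c), let $w$ be the partner. It is not adjacent to $x$, since $x'$ is its only common neighbor with $u$. In particular $w\ne a,b$. Since $u$ is not adjacent to $y$, the vertex $x'$ is near. Hence $w$ is near. ∎

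**Lemma 4.** *The tight vertices and the plain edges between them form disjoint paths. Let $v_1,\dots,v_k$ be such a path, let $v_0$ and $v_{k+1}$ be the remaining plain neighbors of its ends, and let $Z_i$ be the cycle at $v_i$. Then $Z_i$ separates $v_0,\dots,v_{i-1}$ from $v_{i+1},\dots,v_{k+1}$. If $|i-j|\ge2$, then $v_j$ has no neighbor on $Z_i$.*

*Proof.* Let $v,v'$ be tight and joined by a plain edge, with cycles $Z=vayb$ and $Z'=v'a'y'b'$. Since $v'$ is not adjacent to $y$, the vertices $a',b'$ lie in the same open side of $Z$ as $v'$. Since $y'$ is not adjacent to $v$, it differs from $a$ and $b$, so it lies in that side too. Symmetrically, $Z$ lies in the open side of $Z'$ that contains $v$.

Consequently the cycles along a path of plain edges are disjoint and nested, and all claims follow. ∎

We call $v_1,\dots,v_k$ a *tight path*. Its *chains* are the sets $\{v_0,v_2,\dots\}$ and $\{v_1,v_3,\dots\}$, with indices up to $k+1$. For $k=1$ the second set is discarded. By Lemmas 3 and 4, the matrix $M$ restricted to a chain is tridiagonal, with entries $\pm1$ next to the diagonal.

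### 4.2 Classes and Their Gains

Call a vertex *open* if it is free of degree 4 or 5, or has degree at least 6. We define three kinds of classes.

**(C)** For each chain $W$ and each $u\in W$, the set $W-u$ is a class of $u$.

**(D)** At each non-free vertex $x$ of degree 5, fix a diagonal. It has one neighbor $z$ of $x$ on one side and two neighbors $w,w'$ on the other. The vertex $z$ gets the classes $\{w\}$ and $\{w'\}$. Each of $w,w'$ gets the class $\{z\}$.

**(L)** Let $d(u)\le6$, and let $ux$ be a plain edge with $x$ open. Let $T(u,x)$ consist of the neighbors of $x$ that are two steps from $u$ in the cyclic order at $x$. This is one vertex if $d(x)=4$ and two vertices otherwise. If $u$ is tight, each $T(u,x)$ is a class of $u$. If $u$ is not tight, the union of all $T(u,x)$ is one class of $u$.

**Lemma 5.** *The classes of each vertex $u$ are pairwise orthogonal.*

*Proof.* Every member of a class of $u$ is reached through a specific neighbor $x$ of $u$. It is either a partner via $x$, or lies further along the chain through a tight $x$.

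Suppose $x$ is tight or as in (D). The members reached through $x$ are remote for the cycle at $x$, by Lemmas 3(b) and 4. Partners via other vertices are close. So Lemma 3(a) settles all cases except the following three.

*Two chains, through tight neighbors $x$ and $x'$.* Let the cycles be $Z=xayb$ and $Z'=x'a'y'b'$. The vertex $x$ is near for $Z'$, so $a$ and $b$ are not far for $Z'$. If $y$ were far for $Z'$, then $\{a,b\}=\{a',b'\}$ would have the three common neighbors $x,x',y$. Thus $Z$ avoids the far side of $Z'$, and it also avoids $x'$. The path from $u$ through $x'$ into the far side of $Z'$ therefore stays near for $Z$. Its vertices beyond $x'$ are not adjacent to $x$. So the members reached through $x'$ are close for $Z$.

*The classes $\{w\}$ and $\{w'\}$ in (D).* These two vertices are consecutive at $x$, so they have two common neighbors and $M_{ww'}=0$.

*Two (L)-classes of a tight vertex $u$.* Let $uayb$ be the cycle at $u$. The two classes lie in different open sides of it. A common neighbor of two of their members would be $a$ or $b$. But a partner of $u$ via a plain edge is adjacent to neither. ∎

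Put $f=\log(4/\xi)=0.069336\ldots$ and
$$P_3=-0.0176,\qquad P_4=0.0052,\qquad P_5=0.0195,\qquad P_j=0.088-\frac1{3j}\quad(j\ge6).$$

**Lemma 6.** *The (C)-classes of a tight path $v_1,\dots,v_k$ have total gain at least*
$$kf-P_{d(v_0)}-P_{d(v_{k+1})}.$$

*Proof.* Consider a chain with $m+1$ vertices whose ends have degrees $i$ and $j$. Its inner vertices have degree 4. The three-term recursion for tridiagonal determinants gives
$$\det=\frac{(i-\xi^{-1})(j-\xi^{-1})\,\xi^{m}-(i-\xi)(j-\xi)\,\xi^{-m}}{\xi-\xi^{-1}}.$$
By Lemma 1(b), the gain of the chain is therefore
$$mf-p_i-p_j-\log\left(1-t_it_j\xi^{-2m}\right),$$
where
$$p_j=\frac{f-\log(1-\xi^{-2})}2+\log\Bigl(1-\frac1{\xi j}\Bigr),\qquad t_j=\frac{j-\xi}{j-\xi^{-1}}.$$
Numerically, $p_3<-0.02163$, $p_4<0.00259$, $p_5<0.01685$, and $p_j<0.07193-1/(\xi j)$ for all $j$. Moreover $t_3=-\xi^{-1}$, $t_4=\xi^{-2}$, and $0<t_j<1$ for $j\ge4$. So the last term of the gain is negative only if exactly one end has degree 3.

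Let $k\ge2$. The two chains have the ends $v_0,v_1,v_k,v_{k+1}$, and their values of $m$ add up to $k$. If exactly one end of a chain has degree 3, then the other end has degree 4 or $m\ge2$. In both cases the last term costs at most $\xi^{-5}<0.00139$. The claim follows from $p_3+p_4+0.00139\le P_3$ and $p_j+p_4\le P_j$ for $j\ge4$.

Let $k=1$. If the last term is nonnegative, use $p_j\le P_j$. Otherwise the ends have degrees $3$ and $j\ge4$, and the gain is $-\log(1-\frac1{3j})$. Adding $P_3+P_j$ to it gives at least $0.07>f$. ∎

Write $\hat d(v)=\max(d(v),4)$. For a vertex $u$ of degree 3, let $\ell(u)\in\{1,2,3\}$ be its number of neighbors of larger degree. Define $A(u)$ and $B(u)$ as follows.

| $u$ | $A(u)$ | $B(u)$ |
|---|---|---|
| degree 3 | $1/(5+\ell(u))$ | 0.164 |
| tight | $1/8$ | 0.2142 |
| free, degree 4 | $1/12$ | 0.1064 |
| free, degree 5 | 0.06 | 0.075 |
| non-free, degree 5 | 0.06 | 0.0984 |
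| degree 6 | 0.0454 | 0.0557 |
| degree at least 7 | 0 | 0 |

For a plain edge $ux$ with $x$ open, put
$$c(u,x)=\begin{cases}A(u)/\hat d(w)&\text{if }T(u,x)=\{w\},\\[2pt] \tfrac12B(u)\bigl(1/\hat d(w)+1/\hat d(w')\bigr)&\text{if }T(u,x)=\{w,w'\},\end{cases}$$
with $c(u,x)=0$ when $d(u)\ge7$.

**Lemma 7.** *The (L)-classes of $u$ have total gain at least $\sum_xc(u,x)$.*

*Proof.* Let the class $S$ be a union of at most $\ell$ sets $T(u,x)$. For $w\in T(u,x)$ put $\theta_w=1/|T(u,x)|$ and $\varepsilon_w=\beta\theta_w/\hat d(w)$, where $\beta>0$ is chosen below.

Let $t=\sum\varepsilon_wM_{uw}r_w$, summed over those $w\in S$ that precede $u$. Then $q(u,S)\ge2\langle r_u,t\rangle-\|t\|^2$. One given vertex precedes $u$ with probability $1/2$, and two given vertices do so with probability $1/3$. Since $|M_{ww'}|\le1$, we get
$$\mathbb E\,q(u,S)\ge\sum_w\varepsilon_w\Bigl(1-\frac{\varepsilon_wd(w)}2-\frac13\sum_{w'\ne w}\varepsilon_{w'}\Bigr)\ge\sum_w\frac{\theta_w}{\hat d(w)}\Bigl(\beta-\frac{\beta^2(5\theta_w+\ell)}{12}\Bigr).$$

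The choice $\beta=6/(5+\ell)$ gives the values
$$A=\frac3{(5+\ell)\,d(u)},\qquad B=A\Bigl(1+\frac{5}{2(5+\ell)}\Bigr).$$
We may take $\ell=\ell(u)$ for degree 3, $\ell=1$ for tight $u$, $\ell=3$ for non-free $u$ of degree 5, and $\ell=d(u)$ otherwise. For tight $u$ and $d(x)\ge5$ we choose $\beta=12/7$ instead, which gives $B=3/14$. The table contains lower bounds for these values. ∎

### 4.3 Discharging

Let $\lambda=\frac12\log\frac85$. The *demand* of a vertex of degree $j$ is
$$f_j=\log(j/\xi)-\lambda(j-4).$$
We have
$$f_3<0.0167,\quad f_4=f<0.0694,\quad f_5<0.0575,\quad f_6<0.005,\quad f_j\le0.624-0.1j\ \ (j\ge7).$$
The last inequality holds at $j=7$, and it persists because $\lambda-\log(8/7)>0.1$.

We show that the total gain covers the total demand. Lemma 1(a) then gives
$$4\log\math{pm}(G)\le\sum_v\bigl(\log d(v)-f_{d(v)}\bigr)=n\log\xi-8\lambda,$$
which is the upper bound of Theorem 2.

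The gain of the (C)-classes is credited to their tight path, and the gain of the (D)-classes to the vertex $x$ that defines them. Each amount $c(u,x)$ is credited to $x$.

Then payments are made along edges. A tight vertex pays $0.0176$ to each neighbor of degree 3. A non-tight vertex of degree $j\ge4$ pays each neighbor $u$ the following amount, and nothing in the cases not listed.

| $u$ | $j=4$ | $j=5$ | $j=6$ | $j\ge7$ |
|---|---|---|---|---|
| degree 3 | $0.0167/\ell(u)$ | $0.0167/\ell(u)$ | $0.0167/\ell(u)$ | $0.0167/\ell(u)$ |
| tight, plain edge | $P_4$ | $P_5$ | $P_6$ | $P_j$ |
| free, degree 4 | 0 | 0.0056 | 0.014 | $0.052-\frac1{6j}$ |
| free, degree 5 | 0 | 0 | $0.0925-\frac1{2j}$ | $0.0925-\frac1{2j}$ |
| non-free, degree 5, plain edge | 0 | 0 | $0.0965-\frac1{2j}$ | $0.0965-\frac1{2j}$ |
| degree 5 on a non-plain edge, or degree $\ge6$ | 0 | 0 | 0 | $0.0442-\frac1{4j}$ |

When a vertex $x$ is fixed, $\pi(u)$ denotes what $u$ pays to $x$ minus what $x$ pays to $u$. We call $u$ *low* if $d(u)\le4$.

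**Degree 3 and tight paths.** A vertex of degree 3 receives at least $0.0167$. By Lemma 6, a tight path with $k$ vertices ends with at least $kf$.

**Free vertices $x$ of degree 4.** Put $n_u(j)=A(u)/j+\pi(u)$. A pair $u,w$ of opposite neighbors contributes $n_u(\hat d(w))+n_w(\hat d(u))$ to $x$. It suffices that each of the two pairs contributes $0.0347$.

For low $u$, the tables give $n_u(4)\ge0.0208$, and $n_u(j)\ge\frac1{6j}-0.0167$ for $j\ge5$. This yields the following lower bounds for a pair.

| | low | 5 | 6 | $\ge7$ |
|---|---|---|---|---|
| low | 0.041 | 0.037 | 0.036 | 0.035 |
| 5 | | 0.035 | 0.038 | 0.042 |
| 6 | | | 0.043 | 0.042 |
| $\ge7$ | | | | 0.056 |

**Free vertices $x$ of degree 5.** Now put $n_u(j)=B(u)/j+\pi(u)$. Summing $n_u(\hat d(w))+n_w(\hat d(u))$ over the five non-consecutive pairs of neighbors gives twice the final amount of $x$. So it suffices that each pair contributes $0.023$.

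For low $u$ and $j\ge4$ we have $n_u(j)\ge0.16/j-0.0195$. The lower bounds for a pair are as follows.

| | low | 5 | 6 | $\ge7$ |
|---|---|---|---|---|
| low | 0.041 | 0.031 | 0.030 | 0.024 |
| 5 | | 0.030 | 0.032 | 0.031 |
| 6 | | | 0.036 | 0.030 |
| $\ge7$ | | | | 0.042 |

**Non-free vertices $x$ of degree 5.** Let $z,w,w'$ be as in (D), and put $e=\hat d(z)$. The edge $xz$ is plain, since diagonals do not cross. The two remaining neighbors of $x$ lie on the diagonal, so $x$ pays them nothing. By Lemma 1(c), $x$ ends with at least
$$\pi(z)+\sum_{v\in\{w,w'\}}\Bigl(\frac1{e\,\hat d(v)}+\pi(v)\Bigr).$$

We have $\pi(v)\ge-0.0195$ for low $v$, and $\pi(v)\ge0$ for $d(v)\in\{5,6\}$. For $d(v)\ge7$ we have $\pi(v)\ge\frac14(\frac16-\frac1{d(v)})$. Hence each summand is at least $\frac1{4e}-\max(0.0195,\frac1{12e})$.

The total is therefore at least $0.063$ for $e=4$, and at least $0.061$ for $e=5$. For $e\ge6$ it is at least
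$$\Bigl(0.0965-\frac1{2e}\Bigr)+\frac1{2e}-0.039=0.0575.$$

**Vertices $x$ of degree $j\ge6$.** Each neighbor $w$ of $x$ lies in at most two sets $T(u,x)$, and $B(u)\le\frac14$. Therefore
$$\sum_uc(u,x)\ge\sum_{ux\text{ plain}}\frac{B(u)}6-\sum_{w\in N(x),\ d(w)\ge7}\frac14\Bigl(\frac16-\frac1{d(w)}\Bigr).$$
Each $w$ in the last sum pays $x$ its own term plus at least $0.0025$. After all payments, the edge $ux$ contributes at least the following amount to $x$.

| $u$ | $j=6$ | $j\ge7$ |
|---|---|---|
| degree 3 | 0.01 | 0.01 |
| tight, plain edge | 0.0032 | $\frac1{3j}-0.0523$ |
| free, degree 4 | 0.0037 | $\frac1{6j}-0.0343$ |
| degree 5, plain edge | 0.0032 | $\frac1{2j}-0.0801$ |
| degree $\ge6$, plain edge | 0.0025 | $\frac1{4j}-0.0442$ |
| non-plain edge | 0 | $\frac1{4j}-0.0442$ |

For $j=6$, two plain edges already give $0.005$. For $j\ge7$, every entry is at least $0.624/j-0.1$, so $x$ ends with at least $0.624-0.1j$.

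All demands are covered, and Theorem 2 is proved. ∎

**Remark.** The cube has $9>\frac58\xi^2$ perfect matchings, so the hypothesis $n\ge10$ is needed. It enters only through Lemma 2(b). For $n=16$ the upper bound is $121.2\ldots$, while $\mathrm{pm}(B_4)=121$.

## 5 Counting on Planar Maps

**Theorem 3.** *Let $\mathcal M_n$ be the set of planar maps with $n$ vertices. For even $n\ge4$,*
$$\tfrac15\,(1+\sqrt2)^{n/2}\le\max_{G\in\mathcal M_n}\mathrm{pm}(G)\le1.563^n.$$

*Proof of the lower bound.* We build perfect matchings of $R_L^+$ from the inside out. Say that we are in state $i$ when $o$, all layers below $i$, and one vertex of layer $i$ are covered, and nothing else is. There are two ways to reach state 1. From state $i$, the uncovered vertex of layer $i$ can be handled as follows.

- Match it to layer $i+1$. This reaches state $i+1$ in two ways.
- Match it to layer $i+2$. Then match one vertex of layer $i+1$ to the rest of layer $i+2$, and the other to layer $i+3$. This reaches state $i+3$ in two ways.
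- Match it to layer $i+2$, both vertices of layer $i+1$ to layer $i+3$, and the rest of layer $i+2$ to layer $i+4$. This reaches state $i+4$ in one way.

In state $L$ the last vertex is matched to $o'$. Different sequences of moves give different matchings.

The numbers $s_i$ of ways to reach state $i$ begin with $2,4,8,20$ and satisfy $s_i=2s_{i-1}+2s_{i-3}+s_{i-4}$. The number $\rho=1+\sqrt2$ satisfies $\rho^4=2\rho^3+2\rho+1$, so induction gives $s_i\ge\rho^i/2$. Hence $\mathrm{pm}(R_L^+)\ge\rho^{n/2}/(2\rho)$. ∎

For the upper bound we may assume that $G$ is a triangulation with $\mathrm{pm}(G)>0$.

**Lemma 8.** *Every vertex $u$ of degree 6 satisfies one of the following.*

1. *It has a partner $w$ via some $x$, such that $w$ is three steps from $u$ in the cyclic order at $x$.*
2. *It has a neighbor of degree at most 4, or two neighbors of degree 5.*
3. *It is opposite to a vertex of degree 3 across an edge.*

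*Proof.* Suppose that 2 fails, and let $C$ be the cycle of neighbors of $u$. A *pocket* is a subpath of $C$ whose ends $a,b$ are non-consecutive on $C$, and are either adjacent or have a common neighbor $y\notin C\cup\{u\}$.

The complementary path of a pocket is also a pocket. So if pockets exist, there is a minimal one whose inner vertices all have degree at least 6. Let $x$ be one of these inner vertices. If there is no pocket, let $x$ be any vertex of $C$ of degree at least 6.

List the neighbors of $x$ as $u,x^-,w_1,\dots,w_r,x^+$, where $x^\pm\in C$ and $r\ge3$. By planarity and minimality, no $w_i$ lies on $C$. For the same reasons, a vertex $w_i\ne y$ has no neighbor on $C$ outside $\{x^-,x,x^+\}$. If $w_i=y$, then $\{a,b\}=\{x^-,x^+\}$. Thus each $w_i$ is a partner of $u$ via $x$, or is adjacent to $x^-$ or $x^+$. If $w_2$ is a partner, then 1 holds.

Suppose $w_2$ is adjacent to $x^-$. The triangle $x^-xw_2$ separates $w_1$ from $u$, and $w_1$ is the only neighbor of $x$ on that side. Let $w'$ follow $u,x,w_1$ in the cyclic order at $x^-$. If $w'=w_2$, then $d(w_1)=3$ and 3 holds. Otherwise $w'$ lies on the same side of the triangle as $w_1$, and $x^-$ is its only neighbor on $C$. Then 1 holds.

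Finally, suppose $w_2$ is adjacent to $x^+$. Then $w_{r-1}$ is a partner of $u$ via $x$ or is adjacent to $x^+$, and the mirror argument applies. ∎

*Proof of the upper bound.* Put $\gamma=0.0062$. Give each vertex of degree $j$ the charge
$$s_j=\log(6/j)+0.1604\,(j-6)-\gamma.$$
Then $s_6=-\gamma$, and $s_j\ge0$ for $j\ne6$. Moreover $s_3\ge6\gamma$, $s_4\ge4\gamma$, $s_5\ge5\gamma/2$, and $s_j\ge2j\gamma$ for $j\ge14$.

We cover the deficit of each vertex $u$ of degree 6 according to Lemma 8.

- In case 1 with $d(w)\le13$, give $u$ the single class $\{w\}$. By Lemma 1(c), its gain is at least $1/156>\gamma$.
- In case 1 with $d(w)\ge14$, the vertex $w$ pays $\gamma$. This happens at most $2d(w)$ times for each $w$.
- In cases 2 and 3, the vertex of degree at most 4 pays $\gamma$, or the two vertices of degree 5 pay $\gamma/2$ each.

No vertex pays more than its charge. By Lemma 1(a) and $\sum_v(d(v)-6)<0$, we get $\log\det M\le n(\log6-\gamma)$. Finally, $(6e^{-\gamma})^{1/4}<1.563$. ∎

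## 6 Conclusions

We have determined the maximum growth rate of perfect matchings for planar bipartite maps and for planar braces. In both classes a tube beats the square grid.

For arbitrary planar maps we have not determined the rate, which lies between $1.5537$ and $1.563$. The number $(1+\sqrt2)^2$ is the larger root of $t+1/t=6$, just as $2+\sqrt3$ is the larger root of $t+1/t=4$. We expect the lower bound to be the truth. The method of Section 4 does not apply directly, because in a triangulation two vertices can have many common neighbors.

**Problem.** Does every planar map with $n$ vertices have at most $(1+\sqrt2)^{n/2}$ perfect matchings?

**Problem.** Does the growth rate of Theorem 2 hold for all 3-connected planar bipartite maps? Is $B_k$ the unique extremal brace on $4k$ vertices?

Our proofs depend on Kasteleyn's determinant. They say nothing about the maximum numbers of Schnyder woods, 2-orientations and bipolar orientations asked for in [5].
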